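# A one-induction proof that regular and chiral hypertopes have C-groups and C⁺-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandes, Leemans and Weiss proved that the automorphism group of a regular hypertope is a C-group, and that of a chiral hypertope is a C⁺-group. We prove both statements together, from the definitions, by one short induction. The proof uses no coset geometries, no galleries and no connectivity of the chamber graph. Freeness of the action on chambers is a consequence of the induction rather than a prerequisite. The same induction sharpens the two converse theorems of those authors.

## 1. The theorem

An *incidence system* over $I=\{0,\dots,r-1\}$ is a graph whose vertices, called *elements*, have types in $I$, with no two elements of the same type joined. Joined elements are *incident*. A *flag* is a clique, and a *chamber* is a flag containing all types. The *residue* of a flag $F$ is the graph induced on the elements outside $F$ that are incident with all of $F$. The system is a *hypertope* if:

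- every flag lies in a chamber;
- every flag missing exactly one type lies in exactly two chambers (*thinness*);
- every flag missing at least two types has a connected residue (*residual connectedness*).

By thinness, each chamber $D$ has a unique *adjacent* chamber $D^i$ that differs from it only in type $i$. All automorphisms preserve types and act on the left. They satisfy $g(D^i)=(gD)^i$.

Fix a chamber $C=\{c_i:i\in I\}$, where $c_i$ has type $i$. For $J\subseteq I$ put
$$F_J=\{c_i:i\notin J\}.$$

**Theorem 1.** *Let $\Gamma$ be a hypertope and let $G\le\operatorname{Aut}\Gamma$.*

**(a)** *Suppose that $G$ is transitive on chambers. Then there is a unique $\rho_i\in G$ with $\rho_iC=C^i$, and it is an involution. Put $G_J=\langle\rho_j:j\in J\rangle$.*

**(b)** *Suppose that $G$ has two orbits on chambers, with adjacent chambers in different orbits. Then there is a unique $\alpha_i\in G$ with $\alpha_iC=(C^0)^i$; in particular $\alpha_0=1$. Put $\alpha_{ij}=\alpha_i^{-1}\alpha_j$ and $G_J=\langle\alpha_{ij}:i,j\in J\rangle$.*

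*In both cases $G_J$ is the stabiliser of $F_J$ in $G$, and*
$$G=G_I,\qquad G_J\cap G_K=G_{J\cap K}\quad\text{for all }J,K\subseteq I.\tag{1}$$

The hypertope is *regular* if $\operatorname{Aut}\Gamma$ satisfies the hypothesis of (a), and *chiral* if it satisfies that of (b). Condition (1) is the definition of a *C-group* in case (a) and of a *C⁺-group* in case (b). In the latter case the intersection identities with $|J|\le1$ or $|K|\le1$ are automatic.

So Theorem 1 contains the main result of Fernandes, Leemans and Weiss [2, Theorems 4.1 and 7.1]. Neither $\Gamma$ nor $G$ need be finite.

## 2. Earlier proofs and what is new

**The original proof.** In [2] the regular case is proved by induction on rank, using the theory of coset geometries. It rests on the equivalence of residual connectedness with strong chamber-connectedness [2, Proposition 2.1], and on the Buekenhout–Hermand criterion for residual connectedness ([2, Theorem 3.2], [1, Corollary 1.8.13]). The chiral case has a separate case analysis. That analysis uses, without proof, that $G_J$ has at most two orbits on the chambers through $F_J$. Recent papers such as [4, 10] quote the theorem from [2].

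**The polytope proof.** The simplest earlier route that I know adapts the argument for regular polytopes [7, Section 2B] and chiral polytopes [9]. See [8] for regular hypertopes and [3] for a recent treatment of two-orbit polytopes. This route obtains (1) by identifying $G_J$ with a stabiliser, in four steps:

1. Show by induction on rank that any two chambers through a flag are joined by a *gallery*, that is, a sequence of adjacent chambers, all containing that flag.
2. Propagate along galleries to show that the action on chambers is free.
3. In the regular case, convert galleries into words in the $\rho_j$, by induction on length.
4. In the chiral case, convert galleries of even length into words in the rotations.

**What is new.** The contribution is the proof in Section 3. It keeps the stabiliser idea, but replaces these four steps by a single induction on the incidence graph. This induction has one local hypothesis: *the chambers adjacent to $C$ lie in one orbit*. It is therefore identical for regular and chiral hypertopes. The two cases separate only when the generators are named at the end. No outside result is used.

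Two further ideas are borrowed. Generating a group by the elements that move a fundamental set so as to meet itself is classical; see Macbeath [6]. The same kind of connectedness argument underlies the Buekenhout–Hermand criterion. The observation that the chamber stabiliser is normal appears, for the regular case, in [2, Lemma 3.4].

Section 4 treats the converse theorems of [2]. It is not needed for Theorem 1.

## 3. Proof of Theorem 1

Let $G$ be any group of automorphisms of a hypertope. For $J\subseteq I$ put
$$N_J=\{C\}\cup\{C^j:j\in J\}.$$
A *$J$-move* is an element of $G$ that sends some member of $N_J$ to a member of $N_J$, possibly the same one. Let $H_J$ be the group generated by the $J$-moves. Both $N_J$ and $H_J$ increase with $J$. Every member of $N_J$ contains $F_J$, so $H_J$ fixes $F_J$.

**Proposition 2.** *Suppose that $C^0,\dots,C^{r-1}$ lie in one $G$-orbit. Then, for all $J\subseteq I$:*

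1. *every chamber containing $F_J$ belongs to $H_JN_J=\{hD:h\in H_J,\ D\in N_J\}$;*
2. *$H_J$ is the stabiliser of $F_J$ in $G$;*
3. *$G$ acts freely on chambers.*

*Proof.* (1) We use induction on $|J|$. If $|J|\le1$, then $N_J$ is the set of all chambers containing $F_J$, by thinness. Let $|J|\ge2$, and consider the subset
$$Y=\{hc_j:h\in H_J,\ j\in J\}$$
of the residue of $F_J$.

Given $k\in J$, choose $j\in J\setminus\{k\}$ and a $J$-move $a$ with $aC^j=C^k$. Since $c_k\in C^j$, the element of type $k$ in $C^k$ is $ac_k\in Y$. So every chamber in $N_J$, and hence every chamber in $H_JN_J$, is contained in $F_J\cup Y$.

For $j\in J$, any element of the residue incident with $c_j$ lies in a chamber containing $F_J\cup\{c_j\}=F_{J\setminus\{j\}}$. By induction that chamber belongs to $H_JN_J$, so the element lies in $Y$. Translating by $H_J$ shows that $Y$ is closed under incidence in the residue. The residue is connected, so it equals $Y$.

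Thus $H_J$ moves any chamber containing $F_J$ to one that also contains $c_j$. By induction, the latter belongs to $H_JN_J$, and hence so does the former.

(2) If $g$ fixes $F_J$, then $gC=hD$ with $h\in H_J$ and $D\in N_J$. So $h^{-1}g$ is a $J$-move, and $g\in H_J$.

(3) Since $g(C^i)=(gC)^i$, all members of $N_I$ have the same stabiliser $B$. Every $I$-move therefore normalises $B$, and so every chamber in $H_IN_I$ has stabiliser $B$. By part 1, these are all the chambers. Thus $B$ fixes every element, and $B=1$. ∎

*Proof of Theorem 1.* In both cases the $C^i$ lie in one orbit, so Proposition 2 applies. The elements $\rho_i$ and $\alpha_i$ exist by the orbit hypotheses. By freeness, an element of $G$ is determined by the image of any one chamber. This gives uniqueness, and lets us list the $J$-moves.

In case (a), $\rho_i$ swaps $C$ and $C^i$, so it is an involution. The $J$-moves are $1$, $\rho_j$ and $\rho_i\rho_j$, for $i,j\in J$.

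In case (b), $\alpha_iC^i=C^0$, so $\alpha_{ij}C^j=C^i$. No $C^j$ lies in the orbit of $C$. The $J$-moves are therefore $1$ and the $\alpha_{ij}$, for $i,j\in J$.

In both cases $G_J=H_J$, the stabiliser of $F_J$. Equation (1) follows, because $F_I=\varnothing$ and $F_J\cup F_K=F_{J\cap K}$. ∎

**Remarks.** The generators $\alpha_1,\dots,\alpha_{r-1}$ are independent [2, Corollary 7.2], since $\alpha_i$ is the only one that moves $c_i$.

The theorem does not depend on the order of composition. If maps are composed from left to right, the expression $\alpha_i^{-1}\alpha_j$ denotes our $\alpha_j\alpha_i^{-1}$. The $\alpha_i^{-1}$ are the generators attached to the base chamber $C^0$, so that reading of the statement is Theorem 1 applied to $C^0$.

## 4. The converse theorems

Now let $G$ be an abstract C-group or C⁺-group, with subgroups $G_J$ satisfying (1). Put $M_i=G_{I\setminus\{i\}}$. The *coset system* $\Gamma$ has the cosets $gM_i$ as its elements of type $i$. Two cosets of different types are incident when they meet. Inversion identifies this with the right-coset system used in [2].

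For a C⁺-group we assume $r\ge3$ and $G\ne1$. Nothing is lost, since otherwise all the $M_i$ are trivial and $\Gamma$ is not thin.

Take $c_i=M_i$ and $C=\{c_i:i\in I\}$. By (1),
$$\text{the stabiliser of $F_J$ in $G$ is $G_J$.}\tag{2}$$
In particular $C$ has trivial stabiliser, so $G$ acts faithfully.

Following [2, 5], we exhibit chambers $C^i$ that lie in one $G$-orbit and differ from $C$ exactly in type $i$.

For a C-group, take $C^i=\rho_iC$.

For a C⁺-group, obtain $C^i$ from $C$ by replacing $c_i$ with $c_i'=\alpha_{ij}M_i$, where $j\ne i$. This coset does not depend on $j$, since $\alpha_{il}=\alpha_{ij}\alpha_{jl}$. It meets $M_l$ for each $l\ne i$, as one sees by choosing $j\notin\{i,l\}$. So $C^i$ is a chamber, and the definitions give $\alpha_{ij}C^j=C^i$.

In this case $C^i\notin GC$. Otherwise every $C^j$ would be $g_jC$ with $g_j\in G_{\{j\}}=1$, by (2). Then every $\alpha_{ij}$ would fix $C$, forcing $G=1$.

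**Theorem 3.** *The coset system $\Gamma$ is a hypertope if and only if every flag lies in a chamber of $GC\cup GC^0$.*

*Proof.* Necessity is part 1 of Proposition 2 with $J=I$.

Conversely, suppose that the condition holds. For any $j$, every flag lies in some $gC$ or $gC^j$. A flag missing type $j$ is therefore a translate of some $F_J$ with $j\in J$. So it suffices to check the axioms at these flags. By (2), the chambers containing $F_J$ are the $gC$ and $gC^j$ with $g\in G_J$.

If $J=\{j\}$, these are just $C$ and $C^j$, which proves thinness.

If $|J|\ge2$, each member of $N_J$ meets $C$ outside $F_J$. So the sets $D\setminus F_J$, for $D\in N_J$, lie in one component of the residue. Each generator of $G_J$ is a $J$-move and thus preserves this component. The component is therefore the whole residue. ∎

For a C-group, $GC^0=GC$. Theorem 3 then says that $\Gamma$ is a hypertope exactly when $G$ is transitive on the flags of each type, in which case $\Gamma$ is regular. The "if" direction is [2, Theorem 4.6]. The "only if" direction shows that no C-group gives a thin, residually connected geometry that is not flag-transitive; such an example is requested in [2, Problem 9.3].

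For C⁺-groups, the "if" direction is essentially the theorem of Leemans and Tranchida [5]. See [10] for a related group-theoretic test.

The next result is [2, Theorem 8.2], with its hypothesis that $G$ has two orbits on chambers removed.

**Theorem 4.** *Suppose that the coset system $\Gamma$ of a C⁺-group $G$ is a hypertope. If an automorphism $\sigma$ of $G$ inverts every $\alpha_i$, then $\Gamma$ is regular, and $\operatorname{Aut}\Gamma=G\rtimes\langle\rho_0\rangle$ with $\rho_0$ acting as $\sigma$. Otherwise $\Gamma$ is chiral and $\operatorname{Aut}\Gamma=G$.*

*Proof.* By Theorem 3, $G$ has exactly two orbits on chambers, $GC$ and $GC^0$. Each adjacent pair is a translate of some $\{C,C^j\}$, so it meets both orbits. By Proposition 2, $\operatorname{Aut}\Gamma$ acts freely on chambers. Hence either $\operatorname{Aut}\Gamma=G$ and $\Gamma$ is chiral, or $G$ has index two and $\Gamma$ is regular.

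In the regular case, $\alpha_iC^i=C^0$ gives $\alpha_i=\rho_0\rho_i$. So conjugation by the involution $\rho_0\notin G$ inverts every $\alpha_i$.

It remains to show that the existence of $\sigma$ forces regularity. We have
$$\sigma^2=1,\qquad \sigma(M_i)=M_i\ \ (i\ne0),\qquad \sigma(M_0)=\langle\alpha_1\alpha_j^{-1}:j\ge1\rangle=\alpha_1M_0\alpha_1^{-1}.$$
Let $d_i$ be the element of type $i$ in $C^0$, so that $d_0=\alpha_1c_0$ and $d_i=c_i$ otherwise. Then $\sigma(M_i)$ is the stabiliser of $d_i$, so
$$\tau(gc_i)=\sigma(g)d_i$$
is a well-defined type-preserving map. Since $\tau(d_0)=\alpha_1^{-1}d_0=c_0$, we have $\tau^2=1$. Any two incident cosets belong to some chamber $gC$, which $\tau$ maps to the chamber $\sigma(g)C^0$. Thus $\tau$ is an automorphism taking $C$ to $C^0$, and $\Gamma$ is regular. ∎
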